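\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{remark}[theo]{Remark}
\newtheorem{ques}[theo]{Question}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\FF{{\mathbb F}}
\newcommand{\bbar}{\overline}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\ab}{\operatorname{ab}}
\newcommand{\sep}{\operatorname{sep}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\tr}{\operatorname{tr}}

\title{On the conjugacy class of the Hahn-Witt Frobenius}
\author{Claude}
\date{Autonomous unpublished manuscript}

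\begin{document}

\begin{abstract} We determine the conjugacy class defined in the Weil group of a local field $K$ by the Frobenius $\varphi_{\pi}$ of the $\pi$-typical Hahn-Witt series. Efimov proved that its image in $W_K^{\ab}\cong K^*$ is $-\pi.$ We show that this is the specialization at $t=0$ of a non-abelian law: a finite extension $L/K$ has a conjugate fixed by $\varphi_{\pi}$ if and only if $t-\pi$ is the norm of an Eisenstein Hahn polynomial $P(t)$ over $L.$ In that case $\varphi_{\pi}$ acts on $L^{\ab}$ through $P(0),$ for which we give a closed formula. We also describe the class without Hahn series, as the Frobenius class at infinity of the Katz-Gabber covers.

More generally, every Eisenstein Hahn polynomial of degree $1$ over $K$ gives a conjugacy class in $W_K.$ The resulting lift of the Artin map is injective, and it matches congruences between polynomials exactly with the upper ramification filtration.
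\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper is about the field $HW_{(K,\pi)}(\bbar{\FF}_q)$ of $\pi$-typical Hahn-Witt series \cite{La86, P93, Ef24} and its Frobenius. Here $K$ is a local field, $\FF_q$ is its residue field, of characteristic $p,$ and $\pi$ is a uniformizer. A Hahn-Witt series is a sum $\sum_{a\in\Q}[b_a]\pi^a$ with well-ordered support, where $b_a\in\bbar{\FF}_q$ and $[\cdot]$ is the Teichm\"uller lift. These sums form an algebraically closed field containing $K.$ Raising the digits $b_a$ to the power $q$ gives an automorphism $\varphi_{\pi},$ with fixed field $HW_{(K,\pi)}(\FF_q).$ Thus $\pi$ singles out a conjugacy class of elements of degree $1$ in the Weil group $W_K.$

The expansions of algebraic numbers were studied by Lampert \cite{La86}, Poonen \cite{P93} and Kedlaya \cite{Ke01}, and the order types of their supports were recently classified by Wang and Yuan \cite{WY26}. The field generated by the digits, which records the length of the Frobenius orbit, is studied in \cite{WY24}, mainly for abelian and for tame extensions of $\Q_p.$ The principal result on $\varphi_{\pi}$ itself is due to Efimov \cite[Theorem 1.3]{Ef24}: if $\theta_K:K^*\to W_K^{\ab}$ denotes the Artin map, then
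\begin{equation}\label{eq:Efimov}\varphi_{\pi}|_{K^{\ab}}=\theta_K(-\pi).\end{equation}
For $(K,\pi)=(\Q_p,p)$ this answers a question of Kontsevich. One may apply \eqref{eq:Efimov} after an unramified extension and after extracting a root of $\pi,$ but we know of no earlier result reaching beyond the abelian extensions of these fields. The following problem is raised in \cite{Ef24}, after Corollary 1.4.

\begin{ques}\label{ques:class} How can one describe the conjugacy class of $\varphi_{\pi}$ in the whole group $W_K$?\end{ques}

We give two answers, Theorems \ref{th:main} and \ref{th:KG}. We begin with a consequence, which extends \eqref{eq:Efimov} to every finite extension fixed by $\varphi_{\pi}.$ Let $\Z_q$ be the ring of $p$-typical Witt vectors of $\FF_q;$ it maps canonically to $\cO_K$ in either characteristic. We write $\CT(f)$ for the coefficient of $t^0$ in a Hahn series $f.$

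\begin{theo}\label{th:formula} Let $L\subset HW_{(K,\pi)}(\FF_q)$ be an extension of $K$ of finite degree $e.$ Choose a uniformizer $x=\sum_a[b_a]\pi^a$ of $L$ with $b_{1/e}=1,$ and put
$$y=\sum_a[b_a]t^a\in\Z_q((t^{\Q})),\qquad Z_x(X)=\exp\Big(\sum_{n\geq 1}\CT(y^{-n})\frac{X^n}{n}\Big).$$
Then $Z_x(X)\in\Z_q[[X]],$ and
$$\varphi_{\pi}|_{L^{\ab}}=\theta_L\big(-x\,Z_x(x)\big).$$\end{theo}

For $L=K$ and $x=\pi$ we have $Z_x=1,$ which gives \eqref{eq:Efimov}. The power $\varphi_{\pi}^m$ is the Hahn-Witt Frobenius of the unramified extension of degree $m.$ So the theorem applies to an arbitrary finite extension of $K$ after an unramified base change.

To state the main result, we replace the relation $t=\pi$ defining the Hahn-Witt series by a more general one. Let $A_K$ be the $\pi$-adic completion of the ring $\cO_K[[t^{\Q}]]$ of Hahn series with non-negative exponents. For a finite extension $L/K$ we have $A_L=A_K\otimes_{\cO_K}\cO_L,$ so there is a norm map $\Nm_{L/K}:A_L\to A_K.$ An {\it Eisenstein Hahn polynomial} over $K$ of degree $s\in\Q_{>0}$ is an element
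$$\xi=t^s+\sum_{0\leq a<s}c_at^a\in A_K$$
such that all $c_a$ lie in $\m_K$ and $\xi(0):=c_0$ is a uniformizer. The sum may be infinite. Imposing the relation $\xi=0$ gives an algebraically closed field $HW_{\xi}(\bbar{\FF}_q)\supset K$ with a Frobenius $\varphi_{\xi},$ whose fixed field we denote by $HW_{\xi}(\FF_q);$ see Section \ref{sec:Hahn}. We obtain an element
$$\Theta_K(\xi)\in\cl(W_K^{\deg=1})$$
of the set of conjugacy classes of degree $1.$ The class of $\varphi_{\pi}$ is $\Theta_K(t-\pi).$ The substitutions $t^a\mapsto t^{ra},$ $r\in\Q_{>0},$ do not change $\Theta_K(\xi).$

If $\xi$ and $\xi'$ have the same degree $s$ and coefficients $c_a$ and $c'_a,$ we put
$$d(\xi,\xi')=\min_{0\leq a<s}\Big(v_K(c_a-c'_a)+\frac as\Big)-1\in\Q_{\geq 0}\cup\{\infty\}.$$
For a real number $u\geq 0,$ let $G_K^{u+}$ be the closure of the union of the upper ramification subgroups $G_K^{u'},$ $u'>u,$ of the absolute Galois group $G_K.$

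\begin{theo}\label{th:main} Let $K$ be any local field and $\xi$ an Eisenstein Hahn polynomial over $K.$

1) The image of $\Theta_K(\xi)$ in $W_K^{\ab}$ is $\theta_K(\xi(0)).$

2) Let $L/K$ be a finite extension. The $K$-embeddings $L\to HW_{\xi}(\FF_q)$ are in natural bijection with the Eisenstein Hahn polynomials $P$ over $L$ such that $\Nm_{L/K}(P)=\xi.$ For the embedding attached to $P,$ the class of $\varphi_{\xi}$ in $W_L$ is $\Theta_L(P).$

3) An element $\sigma\in W_K$ of degree $1$ lies in $\Theta_K(\xi)$ if and only if $\xi\in\Nm_{L/K}(A_L)$ for every finite extension $L\subset K^{\sep}$ of $K$ fixed by $\sigma.$

4) Let $\xi'$ be another Eisenstein Hahn polynomial of the same degree, and let $u\geq 0.$ Then $\Theta_K(\xi)$ and $\Theta_K(\xi')$ have the same image in $G_K/G_K^{u+}$ if and only if $d(\xi,\xi')>u.$\end{theo}

Formula \eqref{eq:Efimov} says that a finite abelian extension is fixed by $\varphi_{\pi}$ exactly when $-\pi$ is a norm from it. Parts 2) and 3) remove the word ``abelian'', with $t-\pi$ in place of $-\pi.$ Part 4) is the non-abelian form of the correspondence between unit groups and ramification groups.

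\begin{cor}\label{cor:consequences} Let $L/K$ be a finite separable extension.

1) For a character $\chi$ of $L^*\cong W_L^{\ab}$ we have
$$\tr\big(\varphi_{\xi}\mid\Ind_{W_L}^{W_K}\chi\big)=\sum_{\Nm_{L/K}(P)=\xi}\chi(P(0)),$$
where $P$ runs through Eisenstein Hahn polynomials over $L.$

2) Suppose that $L/K$ is totally ramified of degree $e,$ and let $\varpi$ be a uniformizer of $L.$ The Frobenius $\varphi_{\varpi}$ of $HW_{(L,\varpi)}(\bbar{\FF}_q)$ defines the same class in $W_K$ as $\varphi_{\pi}$ if and only if $\varpi^e=\pi.$\end{cor}

By comparison, $\varphi_{\varpi}$ and $\varphi_{\pi}$ agree on $K^{\ab}$ as soon as $\Nm_{L/K}(-\varpi)=-\pi.$ It is natural to ask whether $\Theta_K$ parametrizes all classes of degree $1.$ This is true in each finite quotient of $G_K,$ but false in the limit.

\begin{cor}\label{cor:image} The map $\Theta_K$ from Eisenstein Hahn polynomials of degree $1$ to $\cl(W_K^{\deg=1})$ is injective and has dense image. It is not surjective.\end{cor}

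Our second answer to Question \ref{ques:class} does not involve Hahn series. Choose compatible roots of $\pi,$ and put
$$K_{\infty}=\bigcup_{n\geq 1}K(\pi^{\frac1n}),\qquad F=\bigcup_{n\geq 1}\FF_q((t^{\frac1n})),\qquad Y=\Spec\bigcup_{n\geq 1}\FF_q[t^{-\frac1n}].$$
We have $G_{K_{\infty}}\cong G_F$: in characteristic $p$ the two fields are identified by $\pi=t,$ and in characteristic $0$ this is the tilting isomorphism \cite{FW79, Sch12}. The scheme $Y$ is a limit of affine lines, and it has an $\FF_q$-point $\infty$ at which all the $t^{-1/n}$ vanish. Let $\Pi$ be the quotient of $\pi_1(Y)$ obtained by replacing the geometric fundamental group with its maximal pro-$p$ quotient. By a theorem of Katz and Gabber, the map $G_F\to\Pi$ is an isomorphism (Proposition \ref{prop:KG}).

\begin{theo}\label{th:KG} The composition $\Pi\cong G_F\cong G_{K_{\infty}}\hookrightarrow G_K$ sends the arithmetic Frobenius elements at $\infty\in Y(\FF_q)$ into the conjugacy class of $\varphi_{\pi}.$\end{theo}

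\begin{remark} Several ingredients come from elsewhere. The ring $A_K$ is the ring of ramified Witt vectors of $\FF_q[[t^{\Q}]].$ In the language of Fargues and Fontaine \cite{FF18}, our $\xi$ is a primitive element of degree one, in a particular normalization, and the fields $HW_{\xi}$ are untilts of Hahn fields. The relation between Frobenius lifts and norm-compatible uniformizers goes back to Koch and de Shalit \cite{KdS96}. The ``if'' half of Theorem \ref{th:main}, 4) is a Krasner-type argument, as in \cite{De84}. The earlier result closest to the injectivity of $\Theta_K$ is the rigidity theorem of Kedlaya and Poonen for automorphisms of Hahn fields such as $\FF_q((t^{\Q}))$ \cite[Theorem 3.6]{KP05}; we do not use it.\end{remark}

Theorem \ref{th:main} and its consequences are proved in Section \ref{sec:proof}, from Weierstrass division, local class field theory and ramification theory. We do not assume \eqref{eq:Efimov}. Theorem \ref{th:KG} is proved in Section \ref{sec:KG}.

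\medskip
{\noindent{\bf Notation.}} {\it For a local field $L,$ the valuation $v_L$ takes the value $1$ on uniformizers, and we keep this name for its extension to larger valued fields. The Artin map sends uniformizers to lifts of the arithmetic Frobenius, which have degree $1.$ A field is said to be fixed by an automorphism if it is fixed pointwise.}

\section{Hahn polynomials and generalized Hahn-Witt series}
\label{sec:Hahn}

In this section we prove a division lemma and use it to construct the fields $HW_{\xi}.$

Let $R$ be a commutative ring which is complete with respect to a non-zero-divisor $\lambda.$ Put
$$A(R)=\varprojlim_n\,(R/\lambda^n)[[t^{\Q}]].$$
Its elements are the sums $f=\sum_{a\geq 0}c_at^a,$ $c_a\in R,$ such that $\{a:c_a\notin\lambda^nR\}$ is well-ordered for each $n.$ This ring is $\lambda$-complete and $\lambda$-torsion free, and $f\mapsto f(0)=c_0$ is a ring homomorphism. Let $A(R)_{<s}$ be the $R$-submodule of sums with exponents in $[0,s).$ The classical proof of Weierstrass division carries over.

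\begin{lemma}\label{lem:division} Let $f\in A(R)$ satisfy $f\equiv t^sw\bmod\lambda,$ where $w$ is a unit of $A(R).$

1) We have $A(R)=fA(R)\oplus A(R)_{<s}.$

2) We have $f=w'P,$ where $w'$ is a unit, $w'\equiv w\bmod\lambda,$ and $P\in t^s+\lambda A(R)_{<s}.$\end{lemma}

\begin{proof} Put $T(\sum c_at^a)=\sum_{a\geq s}c_at^{a-s}.$ The kernel of $T$ is $A(R)_{<s}.$ Modulo $\lambda,$ the $R$-linear map $g\mapsto T(gf)$ is multiplication by $w.$ Since $A(R)$ is $\lambda$-complete and $\lambda$-torsion free, this map is bijective, which gives 1). Now take $g$ with $T(gf)=1.$ Then $g\equiv w^{-1}\bmod\lambda,$ so $g$ is a unit, and 2) holds with $P=gf,$ $w'=g^{-1}.$\end{proof}

Let $k$ be $\FF_q$ or $\bbar{\FF}_q,$ and let $\cO_K(k)$ be the ring of integers of the complete unramified extension of $K$ with residue field $k.$ Put $A_K(k)=A(\cO_K(k)),$ taking $\lambda=\pi;$ thus $A_K=A_K(\FF_q).$ Modulo $\pi$ this is the valuation ring $k[[t^{\Q}]].$ Hence $A_K(k)$ is local with residue field $k,$ and $f$ is a unit exactly when $f(0)$ is. For an Eisenstein Hahn polynomial $\xi$ over $K$ we define
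$$\cO_{\xi}(k)=A_K(k)/(\xi),\qquad HW_{\xi}(k)=\cO_{\xi}(k)[\pi^{-1}].$$
The Frobenius of $\cO_K(\bbar{\FF}_q)$ over $\cO_K,$ applied to the coefficients, induces the automorphism $\varphi_{\xi}$ of $HW_{\xi}(\bbar{\FF}_q).$

\begin{prop}\label{prop:field} Let $\xi$ be an Eisenstein Hahn polynomial of degree $s.$

1) The ring $\cO_{\xi}(k)$ is a complete valuation ring with residue field $k$ and value group $\Q.$ Each non-zero element is a unit times some $t^a.$ Each element has a unique representative in $A_K(k)_{<s},$ and
\begin{equation}\label{eq:valuation} v_K\Big(\sum_{0\leq a<s}c_at^a\bmod\xi\Big)=\min_a\Big(v_K(c_a)+\frac as\Big).\end{equation}

2) The field $HW_{\xi}(\bbar{\FF}_q)$ is algebraically closed. The automorphism $\varphi_{\xi}$ preserves the valuation, and its fixed field is $HW_{\xi}(\FF_q).$

3) We have $HW_{t-\pi}(k)\cong HW_{(K,\pi)}(k),$ compatibly with the Frobenius.\end{prop}

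\begin{proof} 1) By Lemma \ref{lem:division}, $\cO_{\xi}(k)\cong A_K(k)_{<s}$ as an $\cO_K(k)$-module. So it is non-zero, $\pi$-complete and $\pi$-torsion free. We have $\xi=t^s-\pi w$ with $w$ a unit, so $\pi=t^sw^{-1}$ in $\cO_{\xi}(k).$ Hence for $a>0$ the element $t^a$ is neither a unit nor a zero-divisor there. A non-zero element of $A_K(k)_{<s}$ can be written as $\pi^n(t^aw_1+\pi g),$ with $0\leq a<s$ and $w_1$ a unit, and then the right side of \eqref{eq:valuation} is $n+a/s.$ Its image in $\cO_{\xi}(k)$ is
$$t^{ns+a}\cdot w^{-n}(w_1+t^{s-a}w^{-1}g),$$
and the second factor is a unit. All the assertions follow.

2) Write $c_a=\sum_{n\geq 0}[b_{a,n}]\pi^n.$ By \eqref{eq:valuation}, the map
\begin{equation}\label{eq:isometry}\cO_{\xi}(k)\to k[[t^{\Q}]],\qquad\sum_{0\leq a<s}c_at^a\mapsto\sum_{a,n}b_{a,n}t^{n+\frac as},\end{equation}
is a bijective isometry of ultrametric spaces. Hahn fields are spherically complete, hence so is $HW_{\xi}(k).$ It therefore has no proper immediate extension \cite{Kap42}. For $k=\bbar{\FF}_q$ every algebraic extension is immediate, so the field is algebraically closed. The remaining assertions hold because $\varphi_{\xi}$ acts on the representatives coefficient by coefficient.

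3) By \cite[Definition 2.3]{Ef24}, $HW_{(K,\pi)}(k)=\cO_K(k)((t^{\Q}))/(t-\pi),$ so there is a natural equivariant homomorphism to $HW_{t-\pi}(k).$ Its composition with \eqref{eq:isometry} sends $\sum_{a\geq 0}[b_a]\pi^a$ to $\sum b_at^a.$ So it is bijective on the valuation rings.\end{proof}

The class $\Theta_K(\xi)$ consists of the elements of $G_K$ induced by $\varphi_{\xi}$ through the various $K$-embeddings $K^{\sep}\to HW_{\xi}(\bbar{\FF}_q).$ For an element $\sigma$ of degree $1,$ the degree map identifies $\bbar{\langle\sigma\rangle}$ with $\hat{\Z},$ and $G_K$ is the product of the inertia group and $\bbar{\langle\sigma\rangle}.$ So it does not matter whether we conjugate by $G_K$ or by $W_K.$

If $\xi'$ has the same degree as $\xi,$ then \eqref{eq:valuation}, applied to $\xi'-\xi,$ gives
\begin{equation}\label{eq:distance} v_K(\xi'\bmod\xi)=1+d(\xi,\xi').\end{equation}
In particular, if $\xi$ divides $\xi',$ then $\xi=\xi'.$

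\section{Some computations}
\label{sec:computations}

Here are three illustrations of Theorems \ref{th:formula} and \ref{th:main} for $\xi=t-\pi.$ Nothing later depends on them.

For $L=K(\pi^{1/n})$ the polynomial attached to the obvious embedding is $t^{1/n}-\pi^{1/n}.$ This is the situation of \cite[Proposition 4.1]{Ef24}.

Next let $K=\FF_q((\pi))$ and $c\in\FF_q^*.$ Take $L=K(z),$ where $z^q-cz=\pi^{-1};$ this extension is not Galois if $c\ne 1.$ The series $\tilde z=\sum_{n\geq 1}c^{n-1}t^{-1/q^n}$ satisfies $\tilde z^q-c\tilde z=t^{-1}.$ Therefore $P=t^{1/q}(1-\tilde z/z)$ is an Eisenstein Hahn polynomial over $L$ with
$$\Nm_{L/K}(P)=t\cdot\frac{\Nm_{L/K}(\tilde z-z)}{\Nm_{L/K}(-z)}=t\cdot\frac{t^{-1}-\pi^{-1}}{-\pi^{-1}}=t-\pi.$$
For the corresponding embedding, $\varphi_{\pi}$ acts on $L^{\ab}$ as $\theta_L(-1/z).$

Finally let $(K,\pi)=(\Q_2,2).$ The element $x=2^{1/2}(1+\eta)$ satisfies $x^2-2x-2=0$ when $\eta^2+2\eta-2^{1/2}(1+\eta)=0.$ For
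$$\eta_1=\sum_{j\geq 2}2^{\frac12-\frac1{2^j}}+\sum_{j\geq 2}2^{1-\frac1{2^j}}+2,$$
the left side of the last equation has valuation $>3/2,$ and its derivative has valuation $1/2.$ By Hensel's lemma there is a solution $\eta,$ fixed by $\varphi_2,$ with $v_K(\eta-\eta_1)>1.$ We get an embedding of $L=\Q_2(x)=\Q_2(\sqrt3).$ Expanding binomially, we find
$$\CT(y^{-1})=1,\qquad\CT(y^{-2})=-2\cdot 1+3\cdot 2-4\cdot 3+5\cdot 1=-3.$$
Hence $Z_x=1+X-X^2+\dots,$ and $-xZ_x(x)\equiv 2-x\bmod 4.$ The four uniformizers $\pm x,$ $\pm(2-x)$ all have norm $-2$ and are distinct modulo $4.$ So this congruence is not a consequence of \eqref{eq:Efimov} for $\Q_2.$

\section{Norms and local class field theory}
\label{sec:norms}

We now compare the fields $HW_{\xi}$ over different local fields. Note that $\Nm_{L/K}(f)(0)=\Nm_{L/K}(f(0))$ for $f\in A_L,$ and that $f$ divides $\Nm_{L/K}(f)$ by the Cayley-Hamilton theorem.

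\begin{lemma}\label{lem:norm} Let $L/K$ be totally ramified of degree $e,$ and let $P$ be an Eisenstein Hahn polynomial over $L$ of degree $r.$ Then $\xi=\Nm_{L/K}(P)$ is an Eisenstein Hahn polynomial of degree $er.$ The inclusion $A_K(k)\subset A_L(k)$ induces an isomorphism $\cO_{\xi}(k)\cong\cO_P(k),$ compatible with the Frobenius.\end{lemma}

\begin{proof} Let $x$ be a uniformizer of $L.$ In the basis $1,x,\dots,x^{e-1}$ of $A_L$ over $A_K,$ multiplication by $P$ has the matrix $t^r\cdot 1+M.$ The entries of $M$ have exponents in $[0,r),$ and $M$ is strictly triangular modulo $\pi.$ So $\xi-t^{er}$ has exponents in $[0,er)$ and is divisible by $\pi.$ Also, $\xi(0)=\Nm_{L/K}(P(0))$ is a uniformizer.

Since $P$ divides $\xi,$ we get an equivariant homomorphism $\cO_{\xi}(k)\to\cO_P(k).$ It is injective, because it does not kill any $t^a.$ It is surjective, because both rings are $t^r$-adically complete and $A_K(k)$ maps onto $\cO_P(k)/t^r=k[[t^{\Q}]]/t^r.$\end{proof}

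In the setting of the lemma we obtain a $K$-embedding
$$\iota_P:L\subset HW_P(\FF_q)\cong HW_{\xi}(\FF_q).$$

\begin{prop}\label{prop:bijection} Let $\xi$ be an Eisenstein Hahn polynomial over $K$ of degree $s,$ and let $L/K$ be an extension of finite degree $e.$

1) The assignment $P\mapsto\iota_P$ is a bijection from the Eisenstein Hahn polynomials over $L$ of norm $\xi$ to the $K$-embeddings $L\to HW_{\xi}(\FF_q).$

2) Let $P$ be such a polynomial and $x$ a uniformizer of $L.$ Then $\iota_P(x)$ has a lift $y\in t^{s/e}A_K^*,$ and for each such lift, $y-x$ is a unit multiple of $P.$

3) The sets in 1) are non-empty if and only if $\xi\in\Nm_{L/K}(A_L).$\end{prop}

\begin{proof} If $\xi$ is a norm from $A_L,$ then the uniformizer $\xi(0)$ is a norm from $L.$ If $L$ embeds into $HW_{\xi}(\FF_q),$ then its residue field is $\FF_q.$ So we may assume that $L/K$ is totally ramified.

An embedding $\iota$ extends to an $A_K$-algebra homomorphism
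$$\varepsilon_{\iota}:A_L=A_K\otimes_{\cO_K}\cO_L\to\cO_{\xi}(\FF_q).$$
For $\iota=\iota_P$ its kernel is $(P).$ As $P$ must have degree $s/e,$ it is determined by $\iota_P,$ by the remark after \eqref{eq:distance}.

Now let $\iota$ be arbitrary. Since $v_K(\iota(x))=1/e,$ the element $\iota(x)$ is a unit times $t^{s/e}.$ The ring $A_K$ is local, so $\iota(x)$ has a lift $y\in t^{s/e}A_K^*.$ Take any such lift. By Lemma \ref{lem:division}, $y-x=w'P$ with $w'\in A_L^*$ and $P\in t^{s/e}+x(A_L)_{<s/e}.$ We have $P(0)=-x/w'(0),$ so $P$ is Eisenstein. Since $\varepsilon_{\iota}$ kills $y-x,$ it kills $P$ and $\Nm_{L/K}(P).$ Thus $\Nm_{L/K}(P)$ is an Eisenstein Hahn polynomial of degree $s$ divisible by $\xi,$ and so it equals $\xi.$ The map $\cO_P(\FF_q)\to\cO_{\xi}(\FF_q)$ induced by $\varepsilon_{\iota}$ is $A_K$-linear, so it is inverse to the isomorphism of Lemma \ref{lem:norm}. Hence $\iota=\iota_P.$ This proves 1) and 2).

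Finally, suppose that $\Nm_{L/K}(f)=\xi$ with $f\in A_L.$ Then $f(0)$ is a uniformizer of $L,$ and $f\notin xA_L.$ By Lemma \ref{lem:division}, $f$ is a unit times an Eisenstein Hahn polynomial $P.$ Then $\Nm_{L/K}(P)$ is a unit multiple of $\xi.$ Reducing modulo $\pi$ shows that their degrees agree, so they are equal. This proves 3).\end{proof}

From local class field theory we use that $\theta_K(c)$ fixes a finite abelian extension $L$ if and only if $c\in\Nm_{L/K}(L^*),$ and that under the Artin maps the natural map $W_L^{\ab}\to W_K^{\ab}$ is the norm, for any finite separable $L/K$ \cite[Chapter XIII]{Se79}.

\begin{prop}\label{prop:abelian} The automorphism $\varphi_{\xi}$ acts on $K^{\ab}$ as $\theta_K(\xi(0)).$\end{prop}

\begin{proof} Let $\sigma=\varphi_{\xi}|_{K^{\ab}},$ and let $L\subset K^{\ab}$ be a finite extension of $K$ fixed by $\sigma.$ By Proposition \ref{prop:bijection}, $\xi=\Nm_{L/K}(P)$ for some $P.$ So $\xi(0)=\Nm_{L/K}(P(0)),$ and $\theta_K(\xi(0))$ fixes $L.$ By Galois theory $\theta_K(\xi(0))\in\bbar{\langle\sigma\rangle}.$ The only element of degree $1$ in this group is $\sigma.$\end{proof}

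In the non-abelian case the last step is replaced by the following lemma.

\begin{lemma}\label{lem:conjugacy} Let $N$ be a closed normal subgroup of $G_K$ contained in the inertia group, and let $\sigma,\sigma'\in W_K$ have degree $1.$ Suppose that every finite extension of $K$ in $K^{\sep}$ which is fixed by $N$ and by $\sigma'$ has a conjugate fixed by $\sigma.$ Then $\sigma$ and $\sigma'$ are conjugate in $G_K/N.$\end{lemma}

\begin{proof} For each such extension $L,$ the set of $g\in G_K$ such that $g\sigma g^{-1}$ fixes $L$ is closed and non-empty. The fields $L$ form a directed system, so by compactness one $g$ works for all of them. Then $g\sigma g^{-1}\in\bbar{\langle\sigma'\rangle}N.$ Comparing degrees, we get $g\sigma g^{-1}\in\sigma'N.$\end{proof}

\section{Ramification theory}
\label{sec:ramification}

Let $L\subset K^{\sep}$ be totally ramified of degree $e$ over $K.$ Let $x$ be a uniformizer of $L,$ with minimal polynomial $f$ and conjugates $x=x_1,\dots,x_e.$ The {\it breaks} of $L/K$ are the numbers $v_L(x_1-x_j)-1,$ $j\geq 2.$ The Herbrand function
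$$h_{L/K}(\delta)=-1+\frac1e\sum_{j=1}^e\min\big(1+\delta,\,v_L(x_1-x_j)\big)$$
is an increasing homeomorphism of $[0,\infty).$ If there is a single break $b,$ then $h_{L/K}(\delta)=\delta$ for $\delta\leq b,$ and $h_{L/K}(\delta)=b+(\delta-b)/e$ for $\delta\geq b.$ We use three standard facts. See \cite[Chapters IV and XV]{Se79}, and the appendix to \cite{De84} for extensions which are not Galois.
\begin{itemize}
\item[(R1)] The group $G_K^{u+}$ fixes $L$ if and only if $h_{L/K}(b)\leq u$ for every break $b.$
\item[(R2)] If $u=h_{L/K}(\delta),$ then $G_K^{u+}\cap G_L=G_L^{\delta+}.$
\item[(R3)] For an integer $n\geq 0,$ the image of $G_K^{n+}$ in $W_K^{\ab}$ is $\theta_K(1+\m_K^{n+1}).$
\end{itemize}

The Herbrand function also controls the effect of the norm on $d.$

\begin{lemma}\label{lem:Herbrand} Let $L/K$ be as above. Let $\xi\ne\xi'$ be Eisenstein Hahn polynomials over $K$ of the same degree, and put $d=d(\xi,\xi').$ Suppose that $\xi'=\Nm_{L/K}(P'),$ with $P'$ Eisenstein.

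1) If $d>h_{L/K}(b)$ for every break $b,$ then $L$ embeds into $HW_{\xi}(\FF_q)$ over $K.$

2) If $\xi=\Nm_{L/K}(P)$ with $P$ Eisenstein, and $d(P,P')$ is not a break, then $d=h_{L/K}(d(P,P')).$\end{lemma}

\begin{proof} Let $s$ be the degree of $\xi$ and $\xi'.$ By Proposition \ref{prop:bijection}, $P'$ is a unit multiple of $y-x$ for some $y\in t^{s/e}A_K^*.$ Then $\xi'$ is a unit multiple of $\Nm_{L/K}(y-x)=f(y).$ Let $z$ be the image of $y$ in $HW_{\xi}(\FF_q).$ We take the roots $x_j$ of $f$ in $HW_{\xi}(\bbar{\FF}_q),$ and put $v_L=ev_K$ on this field. Then $v_L(z)=1,$ and \eqref{eq:distance} gives
\begin{equation}\label{eq:sum}1+d=v_K(f(z))=\frac1e\sum_{j=1}^ev_L(z-x_j).\end{equation}

1) Number the roots so that $x_1$ is closest to $z,$ and write $v_L(z-x_1)=1+\delta.$ Then
\begin{equation}\label{eq:min}v_L(z-x_j)=\min\big(1+\delta,\,v_L(x_1-x_j)\big)\quad\text{for all }j.\end{equation}
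By \eqref{eq:sum}, $d=h_{L/K}(\delta),$ so $\delta$ exceeds every break. Hence $x_1$ is strictly closer to $z$ than the other roots. As $\varphi_{\xi}$ is an isometry fixing $z,$ it fixes $x_1.$

2) This time take $x_1=\iota_P(x)$ and $\delta=d(P,P').$ The element $z-x_1$ is the image of $y-x$ in $HW_P(\FF_q)\cong HW_{\xi}(\FF_q).$ By \eqref{eq:distance} over $L,$ we have $v_L(z-x_1)=1+\delta.$ Since $\delta$ is not a break, \eqref{eq:min} holds again, and \eqref{eq:sum} gives $d=h_{L/K}(\delta).$\end{proof}

\section{Proof of Theorem \ref{th:main} and its consequences}
\label{sec:proof}

Part 1) of the theorem is Proposition \ref{prop:abelian}. Part 2) follows from Proposition \ref{prop:bijection} and the equivariant isomorphism of Lemma \ref{lem:norm}. We will use it in the following form.
\begin{itemize}
\item[($*$)] If $\sigma\in\Theta_K(\xi)$ fixes a finite extension $L\subset K^{\sep},$ then $\sigma\in\Theta_L(P)$ for some $P$ with $\Nm_{L/K}(P)=\xi.$
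\end{itemize}
This gives the ``only if'' half of part 3). The ``if'' half follows from Proposition \ref{prop:bijection}, 3) and Lemma \ref{lem:conjugacy} with $N=1.$ It remains to prove part 4).

\subsection{The ramification filtration}

We may assume that $\xi\ne\xi'.$ Suppose first that $d(\xi,\xi')>u.$ Take $\sigma'\in\Theta_K(\xi'),$ and let $L\subset K^{\sep}$ be a finite extension fixed by $\sigma'$ and by $G_K^{u+}.$ It is totally ramified. By ($*$), (R1) and Lemma \ref{lem:Herbrand}, 1), it embeds into $HW_{\xi}(\FF_q).$ By Lemma \ref{lem:conjugacy}, the two classes agree modulo $G_K^{u+}.$

For the converse, call a triple $(K,\xi,\xi')$ {\it bad of depth $d$} if $d=d(\xi,\xi')$ is finite and the two classes agree modulo $G_K^{d+}.$ Since $G_K^{u+}\subset G_K^{d+}$ for $u\geq d,$ it is enough to show that there are no bad triples. The plan is to enlarge $K$ until the depth becomes an integer, and then to pass to the abelianization.

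\begin{lemma}\label{lem:not_integer} The depth of a bad triple is not an integer.\end{lemma}

\begin{proof} If $d$ is an integer, then the minimum defining $d(\xi,\xi')$ is attained at $a=0.$ So $v_K(\xi(0)-\xi'(0))=d+1,$ and $\xi'(0)/\xi(0)\notin 1+\m_K^{d+1}.$ By Proposition \ref{prop:abelian} and (R3), the two classes differ modulo $G_K^{d+}.$\end{proof}

\begin{lemma}\label{lem:going_up} Let $(K,\xi,\xi')$ be bad of depth $d.$ Let $L\subset HW_{\xi}(\FF_q)$ be a separable extension of $K$ of finite degree $e,$ with a single break $b.$ Suppose that $b$ is an integer and $b<d.$ Then there is a bad triple $(L,P,P')$ of depth $b+e(d-b).$\end{lemma}

\begin{proof} Put $d_1=b+e(d-b),$ so that $h_{L/K}(d_1)=d.$ By (R1) the group $N=G_K^{d+}$ fixes $L,$ and by (R2) it equals $G_L^{d_1+}.$ Take $K^{\sep}$ inside $HW_{\xi}(\bbar{\FF}_q),$ and let $\sigma$ be the restriction of $\varphi_{\xi}.$ As the triple is bad, there is an element $\sigma'\in\Theta_K(\xi')\cap\sigma N.$ Both $\sigma$ and $\sigma'$ fix $L.$ By ($*$), we have $\sigma\in\Theta_L(P)$ and $\sigma'\in\Theta_L(P'),$ where $P$ and $P'$ have norms $\xi$ and $\xi'.$

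Let $\delta=d(P,P').$ By Lemma \ref{lem:Herbrand}, 2), either $\delta=b$ or $\delta=d_1.$ In both cases $\delta\leq d_1,$ so $N\subset G_L^{\delta+},$ and the triple $(L,P,P')$ is bad. Lemma \ref{lem:not_integer} now excludes $\delta=b.$\end{proof}

Let $(K,\xi,\xi')$ be bad of depth $d.$ By Lemma \ref{lem:not_integer}, $d>0.$ We apply Lemma \ref{lem:going_up} to two kinds of extensions.

(a) Let $n>1$ be prime to $p.$ By \eqref{eq:valuation}, $-\xi(0)/t^s$ is a principal unit of $HW_{\xi}(\FF_q),$ where $s$ is the degree of $\xi.$ By Hensel's lemma, $-\xi(0)$ has an $n$-th root in this field. That root generates an extension of degree $n$ with the single break $0.$ We obtain a bad triple of depth $nd.$

(b) Suppose that $d>1.$ Choose a subgroup of index $p$ in $K^*$ containing $\xi(0)$ and $1+\m_K^2.$ Its class field is cyclic of degree $p$ and wildly ramified, with break $1.$ By Proposition \ref{prop:abelian} it lies in $HW_{\xi}(\FF_q).$ We obtain a bad triple of depth $1+p(d-1).$

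Using (a), we arrange that $d\in\Z[1/p]$ and $d>1.$ Using (b) $m$ times, we then reach the depth $1+p^m(d-1).$ For large $m$ this is an integer, contrary to Lemma \ref{lem:not_integer}. The proof of Theorem \ref{th:main} is complete.

\subsection{Proof of Theorem \ref{th:formula}}

Let $P$ be the polynomial of norm $t-\pi$ attached to the inclusion of $L.$ By parts 1) and 2) of Theorem \ref{th:main}, $\varphi_{\pi}$ acts on $L^{\ab}$ as $\theta_L(P(0)).$ By Proposition \ref{prop:bijection}, 2), $P$ is the unique Eisenstein Hahn polynomial which is a unit multiple of the image of $y-x$ in $A_L.$ We compute $P(0)$ as in the classical proof of Lagrange inversion by factorization.

Write $y=t^{1/e}w.$ Then $w(0)=1,$ so $w$ is a unit of $\Z_q[[t^{\Q}]].$ Apply Lemma \ref{lem:division} with $R=\Z_q[[X]]$ and $\lambda=X,$ so that $A(R)=\Z_q[[t^{\Q}]][[X]].$ We get
$$y-X=w'\tilde P,\qquad w'\equiv w\bmod X,\qquad\tilde P\in t^{1/e}+XA(R)_{<1/e}.$$
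The homomorphism $A(R)\to A_L$ given by $X\mapsto x$ sends $\tilde P$ to $P.$ In the ring $\Z_q[1/p]((t^{\Q}))[[X]]$ we have
$$\log(1-Xy^{-1})=\log(w'/w)+\log(t^{-1/e}\tilde P),$$
where the three arguments are congruent to $1$ modulo $X.$ Take the coefficient of $t^0.$ The last logarithm involves only negative exponents of $t,$ so it contributes nothing. On series with non-negative exponents $\CT$ is a ring homomorphism, so the other term on the right contributes $\log w'(0).$ Here $w'(0)\in 1+X\Z_q[[X]]$ is the value at $t=0.$ Therefore
$$Z_x(X)=w'(0)^{-1}\in\Z_q[[X]],\qquad\tilde P(0)=-X/w'(0)=-XZ_x(X).$$
Substituting $X=x$ proves the theorem.

\subsection{Proof of Corollaries \ref{cor:consequences} and \ref{cor:image}}

The trace of $\varphi_{\xi}$ on $\Ind_{W_L}^{W_K}\chi$ is a sum over the embeddings of $L$ fixed by $\varphi_{\xi}.$ By Theorem \ref{th:main} these are the $\iota_P,$ and $\iota_P$ contributes $\chi(P(0)).$ This proves Corollary \ref{cor:consequences}, 1).

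The injectivity of $\Theta_K$ on polynomials of a given degree follows from Theorem \ref{th:main}, 4). If $f$ is the minimal polynomial of $\varpi,$ then $\Nm_{L/K}(t-\varpi)=f(t),$ so the class of $\varphi_{\varpi}$ in $W_K$ is $\Theta_K(f(t)).$ The class of $\varphi_{\pi}$ is $\Theta_K(t^e-\pi).$ They coincide exactly when $f(t)=t^e-\pi,$ which is Corollary \ref{cor:consequences}, 2).

For the density, let $\sigma\in W_K$ have degree $1,$ and let $M/K$ be a finite Galois extension on which $\sigma$ has order $m.$ We may enlarge $M$ by the unramified extension of $K$ of degree $m,$ without changing this order. Then $L=M^{\sigma}$ is totally ramified over $K,$ and $M/L$ is unramified. So every element of degree $1$ in $W_L$ agrees with $\sigma$ on $M.$ Hence, for a uniformizer $\varpi$ of $L,$ the class $\Theta_K(\Nm_{L/K}(t-\varpi))$ has a member agreeing with $\sigma$ on $M.$

Finally we construct a class outside the image. Take a prime $\ell\ne p$ and compatible roots $\pi_n=\pi^{1/\ell^n},$ and put $K_n=K(\pi_n).$ The elements $-\pi_n$ are norm-compatible. There are norm-compatible principal units $w_n\in K_n$ with $w_0=1$ and $v_{K_n}(w_n-1)=1$ for $n\geq 1.$ Indeed, the $\ell$-th power map is bijective on $1+\m_{K_n},$ so we can take for $w_{n+1}$ the product of $1+\pi_{n+1}$ and a suitable element of $1+\m_{K_n}.$ The preimages of $\theta_{K_n}(-\pi_nw_n)$ in $W_{K_n}$ form a decreasing sequence of non-empty compact sets. Let $\sigma$ lie in all of them.

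Suppose that $\sigma\in\Theta_K(\xi),$ with $\xi$ of degree $1.$ By ($*$) and Proposition \ref{prop:abelian}, $\xi=\Nm_{K_n/K}(P_n)$ with $P_n(0)=-\pi_nw_n.$ For $n\geq 1,$ the number $\delta_n=d(P_n,t^{1/\ell^n}-\pi_n)$ therefore lies in $(0,1].$ The only break of $K_n/K$ is $0.$ The computation in the proof of Lemma \ref{lem:Herbrand}, 2), which does not use that the two norms are distinct, gives
$$0<d(\xi,t-\pi)=\delta_n\ell^{-n}\leq\ell^{-n}\quad\text{for all }n\geq 1.$$
This is impossible, so $\sigma$ is not in the image.

\section{Katz-Gabber theory and the proof of Theorem \ref{th:KG}}
\label{sec:KG}

Let $\bbar F$ be the algebraic closure of $F$ in $\bbar{\FF}_q((t^{\Q})).$ Let $\Spec S\to Y$ be the pro-finite \'etale Galois cover with group $\Pi,$ and identify $\Pi$ with $\Aut(S/\cO(Y)).$ Choose an $\cO(Y)$-algebra homomorphism $j:S\to\bbar F.$ The natural map $\rho:G_F\to\Pi$ is defined by
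$$\sigma\circ j=j\circ\rho(\sigma).$$
The next statement is a limit form of \cite[Theorem 1.4.1]{Ka86}. We recall the cohomological argument, which is short in this form.

\begin{prop}[Katz, Gabber]\label{prop:KG} The map $\rho$ is an isomorphism.\end{prop}

\begin{proof} Both groups map onto $G_{\FF_q}.$ So it suffices to treat the map of the kernels $G_{F'}\to\Pi',$ where $F'=\bbar{\FF}_qF$ and $\Pi'$ is the maximal pro-$p$ quotient of $\pi_1(\Spec S_0),$ with $S_0=\bbar{\FF}_q\otimes\cO(Y).$ The group $G_{F'}$ is pro-$p,$ since $F'$ contains the maximal tame extension of $\FF_q((t)).$

The operator $\wp(z)=z^p-z$ respects the decomposition $F'=S_0\oplus\m_{F'},$ and it is bijective on $\m_{F'}.$ By Artin-Schreier theory, $H^1(\Pi',\FF_p)\to H^1(G_{F'},\FF_p)$ is bijective. In other words, our map is an isomorphism on the Frattini quotients, and in particular it is onto. Next, $H^2(\Pi',\FF_p)$ injects into the \'etale cohomology group $H^2(\Spec S_0,\FF_p),$ which vanishes for an affine $\FF_p$-scheme. So $\Pi'$ is a free pro-$p$ group, and our map has a section. The section is onto on the Frattini quotients, hence onto.\end{proof}

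\subsection{The equal characteristic case}

Here $K=\FF_q((t)),$ $\pi=t,$ and $\varphi_t$ acts on $\bbar{\FF}_q((t^{\Q}))$ through the coefficients. Let $B\subset\bbar{\FF}_q((t^{\Q}))$ be the subring of series with all exponents $\leq 0.$ The map $\CT:B\to\bbar{\FF}_q$ is a ring homomorphism, and its restriction to $\cO(Y)$ is the point $\infty.$

We claim that $z^p-z\in B$ implies $z\in B.$ Write $z^p-z=c+g,$ where $c$ is a constant and $g$ has only negative exponents. As in Abhyankar's example \cite{Ab56}, consider the sum $z_0=\sum_{n\geq 1}g^{1/p^n}.$ For each $\epsilon>0,$ only finitely many summands have an exponent $\leq-\epsilon.$ So $z_0$ is a well-defined element of $B,$ and $z_0^p-z_0=g.$ Hence $z-z_0\in\bbar{\FF}_q,$ which proves the claim.

A finite $p$-group has a composition series with quotients $\Z/p,$ and a $\Z/p$-torsor over an affine $\FF_p$-scheme is given by an Artin-Schreier equation. So $S$ is a union of finite towers of Artin-Schreier extensions of $S_0.$ By the claim, $j(S)\subset B.$ Thus $Q=\CT\circ j:S\to\bbar{\FF}_q$ is a geometric point of $\Spec S$ over $\infty.$ For $f\in S$ we have
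$$Q(\rho(\varphi_t)f)=\CT(\varphi_t(j(f)))=Q(f)^q.$$
This equation says that $\rho(\varphi_t)$ is the arithmetic Frobenius element at $Q.$ All Frobenius elements over $\infty$ are conjugate, so the theorem follows.

\subsection{The mixed characteristic case}

For a perfectoid field $E\supset K,$ the tilt $E^{\flat}$ is the fraction field of $\varprojlim_{z\mapsto z^p}\cO_E/\pi.$ If $C$ is a completed algebraic closure of $E,$ then $C^{\flat}$ is a completed algebraic closure of $E^{\flat},$ and $\sigma\mapsto\sigma^{\flat}$ is an isomorphism $G_E\cong G_{E^{\flat}};$ see \cite[Theorem 3.7 and its proof]{Sch12}.

All compatible systems of roots of $\pi$ are conjugate under $G_K.$ So we may use the roots $\pi^{1/n}$ in $H=HW_{(K,\pi)}(\bbar{\FF}_q),$ which are fixed by $\varphi_{\pi}.$ Let $E\subset C\subset H$ be the closures of $K_{\infty}$ and of the algebraic closure of $K.$ By Proposition \ref{prop:field},
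$$\cO_H/\pi=\bbar{\FF}_q[[t^{\Q}]]/t,$$
and $\varphi_{\pi}$ acts on this ring through the coefficients. The ring $\bbar{\FF}_q[[t^{\Q}]]$ is perfect and $t$-adically complete. Hence $H^{\flat}=\bbar{\FF}_q((t^{\Q}))$ and $\varphi_{\pi}^{\flat}=\varphi_t.$

The subring $\cO_E/\pi$ is spanned over $\FF_q$ by the monomials $t^a,$ $0\leq a<1.$ So $E$ is perfectoid, $E^{\flat}$ is the closure of $F$ in $H^{\flat},$ and $C^{\flat}$ is the closure of $\bbar F.$ By functoriality of the tilt, the isomorphism
$$G_{K_{\infty}}=G_E\cong G_{E^{\flat}}=G_F$$
sends $\varphi_{\pi}$ to $\varphi_t.$ The equal characteristic case now finishes the proof of Theorem \ref{th:KG}.

\end{document}
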